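# A short proof that completely positive mean dimension is complete coanalytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Ramos and Gutman proved that, for every countably infinite sofic group $G$, the subshifts of $[0,1]^G$ with completely positive mean dimension form a complete coanalytic set. We give a short proof directly from the definition of sofic mean dimension. It uses no entropy, metric mean dimension or mean dimension pairs, and it quotes no theorem of dynamics. Both dimension estimates come from one maximal packing.

## 1. Introduction

Fix a countably infinite sofic group $G$ and any sofic approximation sequence. Write $\operatorname{mdim}$ for the corresponding sofic mean dimension, and put $I=[0,1]$.

A *system* is a nonempty compact metrizable space on which $G$ acts by homeomorphisms. It has *completely positive mean dimension* (CPMD) if every factor with more than one point has positive mean dimension. For a system $Z$, let $\operatorname{Sub}(Z)$ be the compact space of its nonempty closed invariant subsets, with the Hausdorff metric $d_H$. The shift on $A^G$ is $(gx)_h=x_{g^{-1}h}$. A coanalytic set is *complete* if every coanalytic subset of a Polish space is its preimage under a Borel map.

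**Theorem** (García-Ramos and Gutman [GG]).

* **(a)** For every system $Z$, the function $X\mapsto\operatorname{mdim}(X)$ is Borel on $\operatorname{Sub}(Z)$.
* **(b)** The CPMD subsystems of $Z$ form a coanalytic subset of $\operatorname{Sub}(Z)$.
* **(c)** This set is complete coanalytic, and hence not Borel, when $Z=I^G$. The same holds for $Z=A^G$ whenever the compact metrizable space $A$ contains an arc.

In [GG], parts (a) and (b) are stated for full shifts, and (c) for the interval and the Hilbert cube. The extra generality above is formal. Our contribution is the proof.

### Previous work

The only earlier proof we know is that of [GG]. Like the analogous result of Darji and García-Ramos for entropy [DG], it reduces from the countable compact sets $B\subset I$. It places full shifts over the gaps of $B$ and uses a Cantor function when $B$ is uncountable. We keep this plan. It needs two facts about mean dimension, both of which [GG] obtains from other work.

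The first is that the identity action on $I$ has mean dimension zero. This is immediate for $G=\mathbb Z$, but not for sofic groups. In [GG] it is deduced from two theorems:

* distal actions have nonpositive sofic entropy, which Kerr and Li prove using combinatorial independence [KL, Corollary 8.5];
* sofic mean dimension is at most sofic metric mean dimension [Li, Theorem 6.1].

Barak's recent entropy inequality [Ba] can replace the latter theorem. Alternatively, one can apply Liang and Yan's comparison with naive mean dimension [LY, Theorem 1.1]. Its proof uses approximate tilings, partitions of unity, and the sum and product theorems of dimension theory.

The second fact is that $I^G$ has CPMD. This is due to Lindenstrauss and Weiss [LW, Theorem 3.6], and to Li for sofic groups [Li, Theorem 7.5].

### What is new

1. **The entropy theory is replaced by the pigeonhole principle.** We prove the first fact with a maximal packing and one linear map (Lemma 1). The same packing gives the second fact (Lemma 2).
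2. **The reduction is a single formula.** Our subshifts are the images of a fixed compact space under maps that are Lipschitz in $B$. This removes the case analysis of gaps used for continuity in [GG].
3. **Borel measurability follows from one upper semicontinuity statement.** The auxiliary open model spaces and countable families of refinements of [GG] are not needed.
4. **Factors are coded by arbitrary continuous maps into the Hilbert cube.** There is no space of equivariant triples to construct and prove closed.

Some of the ideas are borrowed. Lemma 2 uses the cube argument of [LW, Li]. Describing an approximate orbit by a few values and a sparse list of errors goes back to [Li, §3], and is also used in [LY]. Shifted grids and the extension of covers by distance functions are classical devices of dimension theory.

Besides elementary topology, including Tietze's extension theorem, the proof of the Theorem uses three textbook results.

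* **Lebesgue's covering theorem** [HW, Chapter IV]. If no member of a finite open cover of $I^m$ meets two opposite faces, then some point lies in at least $m+1$ members.
* **Hurewicz's theorem** [Ke, Theorem 27.5]. The countable sets form a complete coanalytic subset of the space $\mathcal K(I)$ of nonempty compact subsets of $I$.
* **The perfect set theorem** [Ke, §6]. Every uncountable compact metric space contains a Cantor set.

Sections 2–5 contain the whole proof. Section 6, which the Theorem does not need, gives short proofs of the principal local results of [GG].

## 2. Definitions

The sofic approximation consists of maps $\sigma^{(i)}:G\to\operatorname{Sym}(n_i)$ with $n_i\to\infty$. We suppress $i$, writing $n=n_i$, $[n]=\{1,\dots,n\}$ and $\sigma_g=\sigma^{(i)}(g)$. For fixed $g,h\in G$, all but $o(n)$ points $v\in[n]$ satisfy
$$\sigma_g\sigma_hv=\sigma_{gh}v,\qquad\text{and}\qquad \sigma_gv\ne\sigma_hv\ \text{ if } g\neq h.$$

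Let $X$ be a system with a compatible metric $d$, and give $X^n$ the maximum metric. For a nonempty finite $F\subset G$ and $\delta>0$, the *model space* is the compact set
$$M_i(X,F,\delta)=\Big\{\varphi\in X^n:\ \sum_{v\in[n]}d\big(\varphi(\sigma_gv),g\varphi(v)\big)^2\le\delta^2n\ \text{ for all }g\in F\Big\}.$$

Let $\alpha$ be a finite open cover of $X$. An *$\alpha$-box* is a product of $n$ members of $\alpha$. The *order* of a cover is the largest number of members with a common point, minus one. For compact $C\subset X^n$, let $D(\alpha,C)$ be the least order of a finite cover of $C$ by relatively open sets, each contained in an $\alpha$-box. Put $D(\alpha,\emptyset)=-\infty$. Following [Li], define
$$\operatorname{mdim}(X,\alpha)=\inf_{F,\delta}\ \limsup_{i\to\infty}\frac{D(\alpha,M_i(X,F,\delta))}{n},\qquad \operatorname{mdim}(X)=\sup_\alpha\operatorname{mdim}(X,\alpha).$$
Refining $\alpha$ cannot decrease $\operatorname{mdim}(X,\alpha)$.

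If $\pi:X\to Y$ is continuous and equivariant, and $\alpha$ is a finite open cover of $Y$, then
$$\operatorname{mdim}(X,\pi^{-1}\alpha)\le\operatorname{mdim}(Y,\alpha).\tag{1}$$
Indeed, given $\delta$, uniform continuity provides $c>0$ with $d(\pi x,\pi x')^2\le\delta^2/2+c\,d(x,x')^2$ for all $x,x'$. So composition with $\pi$ maps $M_i(X,F,\delta/\sqrt{2c})$ into $M_i(Y,F,\delta)$, and pulling back a cover does not increase its order. In particular, mean dimension is independent of the metric and invariant under conjugacy.

## 3. One packing, two estimates

Let $K\subset G$ be a finite set of size $k\ge1$. The *window* of $v\in[n]$ is $\{\sigma_gv:g\in K\}$. Let $E$ be the set of points whose windows have fewer than $k$ elements. Then $|E|=o(n)$.

Choose a maximal set $S\subset[n]\setminus E$ of points with pairwise disjoint windows. Disjointness and maximality give, respectively:

**(P1)** The map $(g,s)\mapsto\sigma_gs$ is injective on $K\times S$. Hence $|S|\le n/k$.

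**(P2)** For each $v\notin E$ there are $g,h\in K$ and $s\in S$ with $\sigma_gv=\sigma_hs$. Since $(g,h,s)$ determines $v$, we get $|S|\ge(n-|E|)/k^2$.

**Lemma 1.** *The identity action on $I$ has mean dimension zero.*

*Proof.* The model spaces contain the constant maps, so $\operatorname{mdim}(I)\ge0$. Given a finite open cover $\alpha$, choose $\varepsilon>0$ such that every subset of $I$ of diameter at most $9\varepsilon$ lies in a member of $\alpha$. Take any $K$ as above, and put $M=M_i(I,K,\varepsilon/k)$.

For $\varphi\in M$, let $L\varphi\in\mathbb R^N$ be the list of the numbers
$$\varphi(v)\quad(v\in S\cup E),\qquad\qquad \varphi(\sigma_gv)-\varphi(v)\quad(g\in K,\ v\in[n]).$$
For $v\notin E$, property (P2) gives
$$\varphi(v)=\varphi(s)+\big[\varphi(\sigma_hs)-\varphi(s)\big]-\big[\varphi(\sigma_gv)-\varphi(v)\big].$$
Therefore
$$\|\varphi-\psi\|_\infty\le3\|L\varphi-L\psi\|_\infty\qquad(\varphi,\psi\in M).\tag{2}$$

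The squares of the listed differences sum to at most $k(\varepsilon/k)^2n=\varepsilon^2n/k$. So at most $n/k$ of these differences lie outside $[-\varepsilon,\varepsilon]$. By (P1), at most
$$m=\lfloor 2n/k\rfloor+|E|$$
entries of $L\varphi$ lie outside $[-\varepsilon,\varepsilon]$.

Choose distinct $c_0,\dots,c_m\in(\varepsilon,2\varepsilon)$. The $m+1$ grids $\Gamma_j=c_j+3\varepsilon\mathbb Z$ are pairwise disjoint and miss $[-\varepsilon,\varepsilon]$. By the pigeonhole principle, for each $\varphi\in M$ some grid contains no entry of $L\varphi$. Thus the $m+1$ sets $(\mathbb R\setminus\Gamma_j)^N$ cover the bounded set $L(M)$.

Each of these sets is a disjoint union of open cubes of side $3\varepsilon$. The nonempty preimages of the cubes under $L$ therefore form a finite open cover of $M$ of order at most $m$. By (2), each member has diameter at most $9\varepsilon$, so it lies in an $\alpha$-box.

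Hence $D(\alpha,M)\le m$, and $\operatorname{mdim}(I,\alpha)\le2/k$. Since $G$ is infinite, $k$ can be arbitrarily large. ∎

**Lemma 2.** *If a system $Y$ admits a nonconstant continuous equivariant map $\pi:I^G\to Y$, then $\operatorname{mdim}(Y)>0$.*

*Proof.* Choose $a,b\in I^G$ with $d(\pi a,\pi b)=3\varepsilon>0$. Choose a nonempty finite $K\subset G$ such that $d(\pi z,\pi z')<\varepsilon$ whenever $z$ and $z'$ agree on $K^{-1}$. Let $\alpha$ be a finite open cover of $Y$ by sets of diameter at most $\varepsilon$.

For $\omega\in I^n$ and $v\in[n]$, define $\omega^v\in I^G$ and $\varphi_\omega\in Y^n$ by
$$(\omega^v)_h=\omega(\sigma_{h^{-1}}v),\qquad \varphi_\omega(v)=\pi(\omega^v).$$
The points $g\omega^v$ and $\omega^{\sigma_gv}$ agree at $h$ whenever $\sigma_{h^{-1}g}v=\sigma_{h^{-1}}\sigma_gv$. So, for fixed $g$, they agree on any prescribed finite subset of $G$ for all $v$ outside a set of size $o(n)$. That exceptional set does not depend on $\omega$. Since $\pi$ is equivariant and uniformly continuous, for any $F,\delta$ and all large $i$ we have
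$$\varphi_\omega\in M_i(Y,F,\delta)\quad\text{for every }\omega\in I^n.$$

For $t\in I^S$, use (P1) to define $\omega_t\in I^n$ by
$$\omega_t(\sigma_gs)=(1-t_s)\,a_{g^{-1}}+t_s\,b_{g^{-1}}\qquad(g\in K,\ s\in S),$$
with $\omega_t=0$ elsewhere. The map $t\mapsto\varphi_{\omega_t}$ is continuous. If $t_s=0$, then $(\omega_t)^s$ agrees with $a$ on $K^{-1}$, so $d(\varphi_{\omega_t}(s),\pi a)<\varepsilon$. Likewise, $t_s=1$ gives $d(\varphi_{\omega_t}(s),\pi b)<\varepsilon$. Hence the preimage of an $\alpha$-box never meets two opposite faces of $I^S$.

Pull back an optimal cover of $M_i(Y,F,\delta)$ to $I^S$. Lebesgue's theorem gives $D(\alpha,M_i(Y,F,\delta))\ge|S|$ for all large $i$. By (P2), $\operatorname{mdim}(Y,\alpha)\ge1/k^2$. ∎

## 4. Proof of (a) and (b)

**Proof of (a).** Fix a finite open cover $\alpha$ of $Z$, and fix $F,\delta,i$. Put $M=M_i(Z,F,\delta)$. The corresponding model space of $X\in\operatorname{Sub}(Z)$ is $M\cap X^n$. We claim that
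$$X\longmapsto D(\alpha,M\cap X^n)$$
is upper semicontinuous.

Put $C=M\cap X^n$. Take an optimal cover $\{V_j\}$ of $C$ and $\alpha$-boxes $R_j\supset V_j$. If $C$ is empty, take the empty family. With the convention $\operatorname{dist}(p,\emptyset)=\infty$, set
$$W_j=\{p\in R_j:\operatorname{dist}(p,C)<\operatorname{dist}(p,C\setminus V_j)\}.$$
This set is open in $Z^n$ and contains $V_j$. If $p\in W_j$, then every point of $C$ nearest to $p$ lies in $V_j$. So the order of $\{W_j\}$ is at most that of $\{V_j\}$.

The compact set $M\setminus\bigcup_jW_j$ misses $X^n$. It therefore misses $(X')^n$ for all $X'$ near $X$. For such $X'$, the sets $W_j$ cover $M\cap(X')^n$, which proves the claim.

Taking a limit superior over $i$, and an infimum over $F$ and rational $\delta$, shows that $X\mapsto\operatorname{mdim}(X,\alpha|_X)$ is Borel. Finally, choose finite open covers $\alpha_q$ of $Z$ with mesh tending to zero. Every finite open cover of $X$ is refined by some $\alpha_q|_X$. Thus $\operatorname{mdim}(X)=\sup_q\operatorname{mdim}(X,\alpha_q|_X)$ is Borel. ∎

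**Proof of (b).** Let $Q=I^{\mathbb N}$. Each $f$ in the Polish space $C(Z,Q)$ defines a continuous equivariant map
$$\hat f:Z\to Q^G,\qquad \hat f(z)=\big(f(g^{-1}z)\big)_{g\in G}.$$
The assignment $f\mapsto\hat f$ is continuous for uniform convergence. Hence $(X,f)\mapsto\hat f(X)\in\operatorname{Sub}(Q^G)$ is continuous.

Each $\hat f(X)$ is a factor of $X$, and every factor is conjugate to one of these. Indeed, given a factor map $\pi:X\to Y$, choose a topological embedding $\iota:Y\to Q$. By Tietze's theorem, $\iota\circ\pi$ extends to some $f\in C(Z,Q)$. Then $y\mapsto(\iota(g^{-1}y))_g$ is a conjugacy from $Y$ onto $\hat f(X)$.

The subsystems without CPMD therefore form the projection of
$$\{(X,f):\ \operatorname{diam}\hat f(X)>0\ \text{ and }\ \operatorname{mdim}\hat f(X)\le0\}.$$
This set is Borel by (a) applied to $Q^G$, so its projection is analytic. ∎

## 5. Proof of (c)

For $B\in\mathcal K(I)$ and $t\in I$, put
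$$r_B(t)=\operatorname{dist}(t,B\cup\{1\}),\qquad J_t=[t,\,t+r_B(t)]\subset I,\qquad X_B=\bigcup_{t\in I}J_t^{\,G}.$$
The invariant set $X_B$ is the image of the compact space $I\times I^G$ under the continuous map
$$\Phi_B(t,z)=\big(t+r_B(t)z_g\big)_{g\in G}.$$
So $X_B\in\operatorname{Sub}(I^G)$. Since $\|r_B-r_{B'}\|_\infty\le d_H(B,B')$, the map $B\mapsto X_B$ is continuous. We show that
$$X_B\text{ has CPMD}\iff B\text{ is countable}.\tag{3}$$

*Suppose $B$ is countable.* Let $\pi:X_B\to Y$ be a factor map with $\operatorname{mdim}(Y)\le0$. By Lemma 2, each equivariant map $z\mapsto\pi\Phi_B(t,z)$ is constant. That is, $\pi$ is constant on each $J_t^{\,G}$.

Let $u(t)$ be the image under $\pi$ of the constant configuration with value $t$. Then $u:I\to Y$ is continuous, surjective, and constant on each $J_t$. If $t\notin B\cup\{1\}$, then $J_t$ has positive length and contains a rational number. Hence
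$$Y=u\big(B\cup(\mathbb Q\cap I)\big).$$
So $Y$ is a countable connected metric space, and is therefore a single point.

*Suppose $B$ is uncountable.* Then $B$ contains a Cantor set, so it carries an atomless probability measure $\mu$. The function $u(t)=\mu([0,t])$ maps $I$ continuously onto $I$. It is constant on each $J_t$, because the open interval $(t,t+r_B(t))$ misses $B$.

Thus $x\mapsto u(x_e)$, where $e$ is the identity of $G$, is a continuous invariant function on $X_B$. It maps onto $I$ because $X_B$ contains all constant configurations. So the identity action on $I$ is a factor of $X_B$. By Lemma 1, $X_B$ does not have CPMD.

This proves (3). Together with (b) and Hurewicz's theorem, it gives (c) for $I^G$. An embedding $I\to A$ induces a continuous map $\operatorname{Sub}(I^G)\to\operatorname{Sub}(A^G)$ that sends each subshift to a conjugate one. Composing it with $B\mapsto X_B$ gives (c) for $A^G$. ∎

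One-point systems have CPMD vacuously under our definition. Excluding them does not affect the Theorem, since they form a closed set containing no $X_B$.

## 6. Complement: mean dimension pairs

We recall the local notions of [GG], which are modelled on Blanchard's entropy pairs [Bl].

* An open cover $\{U,V\}$ *distinguishes* $(x,y)$ if $x\notin\overline V$ and $y\notin\overline U$. It is *standard* if it distinguishes some pair.
* A pair of distinct points is a *mean dimension pair* if every cover distinguishing it has positive mean dimension.
* A system has *uniform positive mean dimension* (UPMD) if every standard cover has positive mean dimension.

Any two distinct points are distinguished by the complements of two small closed balls around them.

**Proposition** ([GG]).

1. *A factor map onto a system of nonpositive mean dimension identifies the two points of every mean dimension pair. Consequently, $X$ has CPMD if the smallest closed invariant equivalence relation containing these pairs is $X\times X$. In particular, UPMD implies CPMD.*
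2. *A system has positive mean dimension if and only if it has a mean dimension pair.*
3. *The UPMD subsystems of any system $Z$ form a Borel subset of $\operatorname{Sub}(Z)$.*

*Proof of 1.* Let $\pi:X\to Y$ be a factor map, and let $(x,y)$ be a mean dimension pair with $\pi x\ne\pi y$. Take a cover $\alpha$ distinguishing $(\pi x,\pi y)$. Then $\pi^{-1}\alpha$ distinguishes $(x,y)$, so (1) gives $\operatorname{mdim}(Y)>0$. The consequences follow because $\{(x,y):\pi x=\pi y\}$ is a closed invariant equivalence relation.

*Proof of 2.* A mean dimension pair gives positive mean dimension by definition. Suppose there is no such pair, and let $\lambda>0$. The rectangles $(X\setminus\overline V)\times(X\setminus\overline U)$ with $\operatorname{mdim}(X,\{U,V\})\le0$ cover the compact set $\{(x,y):d(x,y)\ge\lambda\}$. Choose finitely many that do so. The join of the corresponding covers $\{U,V\}$ has mesh at most $\lambda$.

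This join has nonpositive mean dimension, by the inequality $D(\alpha\vee\beta,C)\le D(\alpha,C)+D(\beta,C)$ of [LW, Corollary 2.5]. Since $\lambda$ is arbitrary, $\operatorname{mdim}(X)\le0$.

*Proof of 3.* For members $P,P'$ of a countable base of $Z$ with disjoint closures, put $\alpha_{P,P'}=\{Z\setminus\overline P,\ Z\setminus\overline{P'}\}$. If $X$ meets both $P$ and $P'$, then $\alpha_{P,P'}|_X$ is standard. Every standard cover of $X$ refines one of this form: take $P,P'$ to be small neighbourhoods of two points that it distinguishes.

Hence $X$ has UPMD exactly when, for all such $P,P'$, either $X$ misses one of them or $\operatorname{mdim}(X,\alpha_{P,P'}|_X)>0$. By the proof of (a), these are countably many Borel conditions. ∎
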